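\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\title{On the Betti area of a section of an elliptic scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.} Corvaja, Demeio, Masser and Zannier proved that the canonical height of a section $\sigma$ of an elliptic scheme over a complex curve equals the area swept out by its Betti map. We give a short proof, in which Green's formula is applied to one explicit function: the mean of $\log|x(\sigma(t))-x(Q)|$ as $Q$ runs over the fiber above $t$. Its growth at the bad fibers is controlled by an elementary estimate on the Riemann sphere. No o-minimality, dynamics, currents or compactified surfaces are needed. The distribution of the points where $\sigma$ is torsion follows as a corollary.

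\section{Introduction}

Let $B$ be a smooth connected projective curve over $\C$, and let $\alpha_1,\alpha_2,\alpha_3$ be distinct elements of $\C(B)$. The equation
\begin{equation}\label{E.W}
\E:\ y^2=(x-\alpha_1)(x-\alpha_2)(x-\alpha_3)
\end{equation}
defines an elliptic scheme, with fibers $\E_t$, over the open set $B^0\subset B$ where the $\alpha_i$ take finite and distinct values. It may be isotrivial.

By a \emph{section} we mean a point $\sigma$ of \eqref{E.W} over $\C(B)$. We write $x_\sigma$ for its abscissa and $\deg x_\sigma$ for the number of poles of $x_\sigma$ on $B$, counted with multiplicity. For the zero section $O$ we put $\deg x_O=0$. The canonical height is
\begin{equation}\label{E.h}
\hat h(\sigma)=\lim_{n\to\infty}\frac{\deg x_{n\sigma}}{2n^2}.
\end{equation}
This is the height attached to the divisor $O$. It is the same as the limit of $(n\sigma\cdot O)/n^2$ used in \cite[\S3]{CDMZ}; see \cite[III.4, III.9]{S94}.

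Our subject is the integral formula of Corvaja, Demeio, Masser and Zannier \cite[Theorem 3.2]{CDMZ}. It says that $\hat h(\sigma)$ is the integral over $B^0$ of $\dd\beta_1\wedge\dd\beta_2$, where $\beta_1,\beta_2$ are the Betti coordinates of $\sigma$. The difficulty is that $B^0$ is not compact: as $n$ grows, a positive proportion of the poles of $x_{n\sigma}$ might escape to the bad fibers, where the integral would miss them.

\subsection{Earlier proofs}

\underline{\it By counting}: The proof in \cite{CDMZ} counts in two ways the points where $n\sigma$ vanishes. The first count uses intersection theory, formal groups at the bad fibers, and the finiteness of the set of multiple points of the Betti map. The second uses the definability and boundedness of the Betti map (Jones--Schmidt), Hardt's triviality theorem, and a lattice point theorem of Barroero--Widmer. A variant is sketched there, based on bounded height over $\overline\Q$ and a continuity argument.

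\medskip

\noindent\underline{\it By extension across the bad fibers}: It is also explained in \cite{CDMZ} how to derive the formula from work of DeMarco and Mavraki \cite{DM}, which rests on Silverman's analysis of local heights near singular fibers. Mok and Ng \cite[\S2.1]{MN} extend the Betti form as a current to a compactified modular surface, and find its class by means of the Mumford--Lear extension of the Jacobi line bundle.

\medskip

\noindent\underline{\it By dynamics}: Gauthier and Vigny \cite[Theorem B]{GV} prove a formula for all families of polarized endomorphisms, in terms of the fibered Green current. Theirs is the closest argument to ours, and we return to it in Section \ref{S.add}. For a general integration formula for adelic line bundles, see Guo \cite{G}.

\subsection{Our argument}

We work with the function
\begin{equation}\label{E.V}
V(t)=\int_{\E_t}\log|x_\sigma(t)-x(Q)|\,\dd Q,
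\end{equation}
where $\dd Q$ is the Haar probability measure. Computing this mean on the torus, we find that the Laplacian of $V$ is $4\pi\,\dd\beta_1\wedge\dd\beta_2$. Computing it on the $x$-sphere, we find that $V$ differs from $\log\sqrt{1+|x_\sigma|^2}$ by at most a logarithmic term at the bad fibers, uniformly in $\sigma$. By Green's formula, the integral of $\dd\beta_1\wedge\dd\beta_2$ is then $\frac12\deg x_\sigma$ up to a bounded error. The error disappears on passing to multiples of $\sigma$.

Several of these ideas are borrowed. Everest and N\'i Fhlath\'uin \cite{EF} showed that the mean \eqref{E.V} represents the archimedean local height. That this local height is a potential for the Betti form is proved in \cite[\S4]{CDMZ} and in \cite{MN}. That a crude logarithmic bound for a potential suffices is an idea of \cite{GV}. The last step is Tate's, and is used for the same purpose in \cite{MN}. What we add is the direct estimate of Lemma \ref{L.bound}, and the observation that with the potential \eqref{E.V} the whole proof becomes calculus on $B$. Apart from calculus, it uses only the classical properties of $\wp$ and $\vartheta$ recalled below.

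The results of \cite{CDMZ} on multiplicities and on quasi-integral points are neither used nor reproved here.

\section{The Betti map}\label{S.Betti}

On a small disc $D\subset B^0$ choose a holomorphic basis $\rho_1,\rho_2$ of the periods of $\dd x/2y$, ordered so that $\tau=\rho_2/\rho_1$ has positive imaginary part. This identifies $\E_t$ with $\C/(\Z+\tau(t)\Z)$, and the point with coordinate $w$ has abscissa
\begin{equation}\label{E.wp}
x(w)=\rho_1^{-2}\wp(w;\tau)+\tfrac13(\alpha_1+\alpha_2+\alpha_3).
\end{equation}
A section $\sigma$ is given on $D$ by $w=z(t)$, for a holomorphic function $z$.

\begin{definition}
The \emph{Betti map} of $\sigma$ on $D$ is the map $\beta=(\beta_1,\beta_2):D\to\R^2$ with $z=\beta_1+\beta_2\tau$. We put $\omega_\sigma=\dd\beta_1\wedge\dd\beta_2$.
\end{definition}

Other choices change $\beta$ by an element of $\mathrm{SL}_2(\Z)$ and an integer translation. So $\omega_\sigma$ is a smooth $2$-form on all of $B^0$; it is the form denoted by $\sigma^*(\dd\beta_1\wedge\dd\beta_2)$ in \cite{CDMZ}. Since $n\beta$ is a Betti map of $n\sigma$, we have
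\begin{equation}\label{E.quad}
\omega_{n\sigma}=n^2\omega_\sigma .
\end{equation}

In a holomorphic coordinate $u+iv$ we write $\dd^c f=f_u\,\dd v-f_v\,\dd u$, so that $\dd\dd^c f=(f_{uu}+f_{vv})\,\dd u\wedge\dd v$. The operator $\dd^c$ is independent of the coordinate, and $\dd^c\im F=-\dd\re F$ for holomorphic $F$. The following computation is well known (see \cite[Proposition 2.3]{MN}).

\begin{lemma}\label{L.local}
We have $\omega_\sigma\ge0$, and the function $q=(\im z)^2/\im\tau$ satisfies $\dd\dd^c q=2\omega_\sigma$ on $D$.
\end{lemma}

\begin{proof}
The form $\varphi=\dd z-\beta_2\,\dd\tau=\dd\beta_1+\tau\,\dd\beta_2$ is of type $(1,0)$. Hence $(\im\tau)\,\omega_\sigma=\frac i2\varphi\wedge\overline\varphi\ge0$. Since $\beta_2=\im z/\im\tau$, the chain rule gives
\[
\dd^c q=-2\beta_2\,\dd\re z+\beta_2^2\,\dd\re\tau .
\]
Therefore $\dd\dd^c q=-2\,\dd\beta_2\wedge\re\varphi=2\omega_\sigma$.
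\end{proof}

\section{Canonical height and Betti area}

\subsection{The integral formula and a consequence}

We use the chordal distance on $\PP_1(\C)$,
\[
[a,b]=\frac{|a-b|}{\sqrt{1+|a|^2}\sqrt{1+|b|^2}},\qquad [a,\infty]=\frac1{\sqrt{1+|a|^2}},
\]
which is the Euclidean distance on a sphere of diameter $1$. Let $\delta(t)$ be the least distance between two of the four branch points $\alpha_1(t),\alpha_2(t),\alpha_3(t),\infty$.

Let $t_p$ be a local coordinate centered at $p\in B$. Near $p$, each of the six distances is a power of $|t_p|$ times a positive continuous function. Thus
\begin{equation}\label{E.np}
\log(1/\delta)=n_p\log(1/|t_p|)+O(1)
\end{equation}
for an integer $n_p\ge0$, which is zero if $p\in B^0$. Put $N=\sum_p n_p$. This number depends only on the equation \eqref{E.W}.

\begin{theorem}\label{T.main}
Every section $\sigma$ satisfies
\begin{equation}\label{E.approx}
\Bigl|\,\deg x_\sigma-2\int_{B^0}\omega_\sigma\Bigr|\le 6N,
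\end{equation}
and consequently
\begin{equation}\label{E.main}
\hat h(\sigma)=\int_{B^0}\omega_\sigma .
\end{equation}
\end{theorem}

Before the proof, we show that the counting statements which lead to \eqref{E.main} in \cite{CDMZ} can in turn be read off from it, with no study of multiplicities.

\begin{corollary}\label{C.torsion}
Let $\sigma$ be non-torsion, and let $T_n=\{t\in B^0: n\sigma(t)=O\}$. For every continuous function $f$ on the complete curve $B$,
\[
\lim_{n\to\infty}\frac1{n^2}\sum_{t\in T_n}f(t)=\int_{B^0}f\,\omega_\sigma .
\]
In particular $\#T_n/n^2$ tends to $\hat h(\sigma)$.
\end{corollary}

\begin{proof}
Write $\nu_n(f)$ for the normalized sum and $\nu(f)$ for the integral. Each point of $T_n$ is a pole of $x_{n\sigma}$, of even order by \eqref{E.W}. So $\#T_n\le\frac12\deg x_{n\sigma}$, and the theorem gives $\limsup\nu_n(1)\le\nu(1)$.

On the open set $W\subset B^0$ where $\omega_\sigma>0$, the Betti map is a local diffeomorphism, and $T_n$ is given by $\beta\in n^{-1}\Z^2$. If $f$ is supported in a small disc in $W$, then $\nu_n(f)$ is a Riemann sum for $f\circ\beta^{-1}$, so it tends to $\nu(f)$. By a partition of unity, the same holds for any $f$ with compact support in $W$.

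Given $\varepsilon>0$, choose a continuous $\chi:B\to[0,1]$ with compact support in $W$ and $\nu(1-\chi)<\varepsilon$. Then $\limsup\nu_n(1-\chi)<\varepsilon$ too. Writing $f=\chi f+(1-\chi)f$, we get $\limsup|\nu_n(f)-\nu(f)|\le2\varepsilon\max|f|$.
\end{proof}

\begin{example}
Take $(\alpha_1,\alpha_2,\alpha_3)=(0,1,r)$ for a finite morphism $r:B\to\PP_1$. Then $\E$ is the pull-back of the Legendre scheme, $B^0=B\setminus r^{-1}\{0,1,\infty\}$, and \eqref{E.main} is exactly \cite[Theorem 3.2]{CDMZ}. At a bad point, $n_p$ is the ramification index of $r$, so the bound in \eqref{E.approx} is $18\deg r$. This is sharp up to the constant, since the section $(r,0)$ of order $2$ has $\omega_\sigma=0$ and $\deg x_\sigma=\deg r$.
\end{example}

\subsection{Proof of Theorem \ref{T.main}}

Inequality \eqref{E.approx} is trivial for $\sigma=O$, so fix $\sigma\ne O$. Let $Z$ be the finite set consisting of $B\setminus B^0$ and the poles of $x_\sigma$. Define $V$ on $B\setminus Z$ by \eqref{E.V}; the integrand has only logarithmic singularities. We first compute $V$ on the torus.

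\begin{lemma}\label{L.laplace}
The function $V$ is smooth on $B\setminus Z$, and $\dd\dd^cV=4\pi\omega_\sigma$.
\end{lemma}

\begin{proof}
We work on a disc $D\subset B\setminus Z$, in the notation of Section \ref{S.Betti}. Recall \cite[Ch.~XX, XXI]{WW} that the odd function
\[
\vartheta(w)=\sum_{k\in\Z}(-1)^k e^{\pi i(k+1/2)^2\tau+2\pi i(k+1/2)w}
\]
has simple zeros at the points of $\Z+\tau\Z$ and no others, and that $\vartheta(w+1)=-\vartheta(w)$ and $\vartheta(w+\tau)=-e^{-\pi i\tau-2\pi iw}\vartheta(w)$. Hence
\[
g(w)=\log|\vartheta(w)|-\pi(\im w)^2/\im\tau
\]
is an integrable function on $\C/(\Z+\tau\Z)$. By \eqref{E.wp} we have the classical identity
\[
x(z)-x(w)=c\,\frac{\vartheta(z+w)\,\vartheta(z-w)}{\vartheta(z)^2\,\vartheta(w)^2},\qquad c=-\frac{\vartheta'(0)^2}{\rho_1^2};
\]
indeed, both sides are elliptic in $z$, with the same divisor and the same leading term at $0$. It gives
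\[
\log|x(z)-x(w)|=\log|c|+g(z+w)+g(z-w)-2g(w)-2g(z),
\]
because the quadratic terms cancel by the parallelogram law. Now average over $w$. The functions $g(z+w)$, $g(z-w)$ and $g(w)$ have the same mean, so
\[
V=\log|c|-2g(z)=\log\bigl|c/\vartheta(z)^2\bigr|+2\pi q .
\]
As a function of $t\in D$, the quotient $c/\vartheta(z)^2$ is holomorphic and nowhere zero. Thus the first term on the right is harmonic, and Lemma \ref{L.local} concludes the proof.
\end{proof}

Next we estimate $V$ on the sphere.

\begin{lemma}\label{L.bound}
On $B\setminus Z$ we have
\[
\Bigl|V-\log\sqrt{1+|x_\sigma|^2}\Bigr|\le 6\log(1/\delta)+11 .
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $A=\{\alpha_1(t),\alpha_2(t),\alpha_3(t),\infty\}$. Let $m$ be the rotation-invariant probability measure on the sphere; in the coordinate $\xi\in\C$ it has density $\pi^{-1}(1+|\xi|^2)^{-2}$. Rotating any point $b$ to $\infty$ and putting $R=|\xi|^2$, we find
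\begin{equation}\label{E.four}
\int[\xi,b]^{-3/2}\,\dd m(\xi)=\int_0^\infty(1+R)^{-5/4}\,\dd R=4 .
\end{equation}
Haar measure on $\E_t$ is proportional to $|\dd x/y|^2$. So its image $\mu$ under $x$ has density proportional to $\prod_i|\xi-\alpha_i(t)|^{-1}$, which means that
\[
\dd\mu(\xi)=\kappa\prod_{\alpha\in A}[\xi,\alpha]^{-1}\,\dd m(\xi)
\]
for a constant $\kappa$. Here $\kappa\le1$, since both measures have mass $1$ and all distances are at most $1$.

By the triangle inequality, at least three of the four distances $[\xi,\alpha]$ are $\ge\delta/2$. Hence, for any $a\in\PP_1(\C)$,
\[
[\xi,a]^{-1/2}\prod_{\alpha\in A}[\xi,\alpha]^{-1}\le\frac8{\delta^3}\max_{b\in A\cup\{a\}}[\xi,b]^{-3/2}.
\]
Bounding the maximum by the sum and using \eqref{E.four}, we get $\int[\xi,a]^{-1/2}\,\dd\mu\le160\,\delta^{-3}$. By concavity of the logarithm, the quantity $L(a)=\int\log(1/[\xi,a])\,\dd\mu(\xi)$ therefore satisfies
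\[
0\le L(a)\le2\log(160\,\delta^{-3})\le6\log(1/\delta)+11 .
\]
Finally, $V-\log\sqrt{1+|x_\sigma|^2}=L(\infty)-L(x_\sigma)$ by the definition of the chordal distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
Choose disjoint coordinate discs $\{|t_p|<1\}$ centered at the points $p\in Z$. For $s>0$, let $B_s$ be the complement in $B$ of the discs $\{|t_p|<e^{-s}\}$, and put
\[
M(s)=\sum_{p\in Z}\frac1{2\pi}\int_0^{2\pi}V\big|_{t_p=e^{-s-i\theta}}\,\dd\theta .
\]
Apply Green's formula, using the holomorphic coordinate $s+i\theta$ along each boundary circle. With Lemma \ref{L.laplace} it gives
\[
M'(s)=\frac1{2\pi}\int_{\partial B_s}\dd^cV=2\int_{B_s}\omega_\sigma .
\]
Since $\omega_\sigma\ge0$, the right-hand side increases to $2\int_{B^0}\omega_\sigma\in[0,\infty]$ as $s\to\infty$. So $M(s)/s$ has this same limit.

On the circle $|t_p|=e^{-s}$ we have $\log\sqrt{1+|x_\sigma|^2}=k_ps+O(1)$, where $k_p\ge0$ is the order of the pole of $x_\sigma$ at $p$. The $k_p$ add up to $\deg x_\sigma$. Hence Lemma \ref{L.bound} and \eqref{E.np} give
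\[
|M(s)-s\deg x_\sigma|\le6Ns+O(1)\qquad(s\to\infty).
\]
The term $O(1)$ depends on $\sigma$, but it disappears when we divide by $s$ and pass to the limit. This proves \eqref{E.approx}, and in particular that the integral is finite.

Now apply \eqref{E.approx} to $n\sigma$. By \eqref{E.quad},
\[
\Bigl|\frac{\deg x_{n\sigma}}{2n^2}-\int_{B^0}\omega_\sigma\Bigr|\le\frac{3N}{n^2}.
\]
So the limit \eqref{E.h} exists and equals the integral.
\end{proof}

\begin{remark}
Formula \eqref{E.main} holds for every elliptic curve over $\C(B)$. Indeed, the curve takes the form \eqref{E.W} over a finite cover of $B$, and passing to the cover multiplies both sides by its degree.
\end{remark}

\section{Addendum: Comparison with the dynamical proof}\label{S.add}

When specialized to multiplication by $2$ on $\E$, the argument of \cite{GV} has four steps. The Green current is constructed as a limit over the iterates. Its potentials are bounded near the bad fibers by the Nullstellensatz, as in DeMarco \cite[\S3]{D}. Loss of mass is excluded by means of DSH cut-off functions. To obtain \eqref{E.main}, the Green current must then be identified with the Betti form.

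Here the closed formula \eqref{E.V} replaces the limit, and Lemma \ref{L.laplace} yields the Betti form directly, so there is no second object to construct and identify. The potential is smooth, so Green's formula replaces currents and cut-offs. A bound of the shape of Lemma \ref{L.bound} can be obtained from the duplication formula and a resultant, as in \cite{D}, or from $q$-expansions, as in \cite{S90}. Our derivation needs only the density of $\mu$, which Petsche, Szpiro and Tucker \cite{PST} also used to estimate logarithmic integrals for certain Latt\`es maps. This reliance on an explicit density is what confines the present proof to elliptic schemes.

\end{document}
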